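\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\gp}[3]{#1 \boxtimes_{#2} #3}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Primitive permutation groups with one end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a permutation group $M$, a finite graph $\Lambda$ and a group $N \leq \aut \Lambda$, we define a permutation group $\gp{M}{\Lambda}{N}$. For a complete graph it is the wreath product in product action. For an edgeless graph and transitive $M$ it is Smith's box product. Whatever the graph, it is primitive if and only if $M$ is primitive but not regular and $N$ is transitive.

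By a theorem of Smith, closed primitive groups with finite subdegrees are assembled, using wreath and box products, from finite groups and one-ended almost simple groups. When $\Lambda$ and its complement are both connected, our product yields groups of this last kind. We deduce that every closed non-regular primitive group with finite subdegrees is involved in a non-discrete simple one with one end, and that there are $2^{\aleph_0}$ pairwise non-isomorphic groups of the latter sort. They can be chosen to have the same point stabiliser and no fixed-point-free action on a tree.
\end{abstract}

\maketitle

\section{Introduction}

Two products of permutation groups are known for preserving primitivity. Let $M \leq \sym(X)$ and $N \leq \sym(Y)$ have degree at least two, with $Y$ finite. The wreath product $M \Wr N$ acts on the Hamming graph $X^Y$, and the box product $M \boxtimes N$ of Simon Smith \cite{Smith17} acts on a tree-like graph. The two groups look nothing alike, but they obey one rule:
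\begin{itemize}
\item {\em each is primitive if and only if $M$ is primitive but not regular, and $N$ is transitive.}
\end{itemize}
In this paper we show that they are the extreme cases of a single construction. It has a third input, an $N$-invariant graph $\Lambda$ on $Y$, and the rule holds for every $\Lambda$.

The intermediate cases matter because of the structure theory of infinite primitive groups. A permutation group is {\em subdegree-finite} if its point stabilisers have only finite orbits. The closed subdegree-finite primitive groups are the faithful actions of totally disconnected locally compact groups on the cosets of a compact open maximal subgroup. In \cite{Smith19}, Smith extends the O'Nan--Scott Theorem to them. Each infinite one lies in a finitely iterated wreath and box product, whose initial factor is either finite or {\em one-ended and almost topologically simple}. The one-ended groups are therefore the infinite building blocks of the theory, and one wants to know how varied they are.

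The Tarski--Ol'shanski\u{\i} monsters give $2^{\aleph_0}$ discrete building blocks. The familiar non-discrete ones are algebraic groups of higher rank and certain complete Kac--Moody groups, and these form a countable list. Box products cannot add to it, because they have more than one end. Our construction does add to it. Write $N^+$ for the subgroup of $N$ generated by the elements that fix some vertex of $\Lambda$ together with all of its neighbours.

\begin{theorem} \label{thm:summary}
Let $M \leq \sym(X)$ with $|X| \geq 2$, let $\Lambda$ be a finite graph with at least two vertices, let $N \leq \aut \Lambda$, and put $G := \gp{M}{\Lambda}{N}$.
\begin{enumerate}
\item If $\Lambda$ is complete then $G = M \Wr N$. If $\Lambda$ has no edges and $M$ is transitive then $G = M \boxtimes N$.
\item $G$ is primitive if and only if $M$ is primitive but not regular, and $N$ is transitive.
\item The product is associative, in the sense that
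\[\gp{(\gp{M}{\Lambda_1}{N_1})}{\Lambda_2}{N_2} = \gp{M}{\Lambda_2[\Lambda_1]}{(N_1 \Wr N_2)},\]
where $\Lambda_2[\Lambda_1]$ is the lexicographic product.
\end{enumerate}
Suppose further that $M$ is closed and subdegree-finite, that $G$ is primitive, and that $\Lambda$ is not complete.
\begin{enumerate}
\setcounter{enumi}{3}
\item $G$ is closed, subdegree-finite, compactly generated and non-discrete, and $M$ is the quotient of an open subgroup of $G$ by a compact normal subgroup.
\item $G$ has one end if and only if $\Lambda$ is connected. In that case, if $M$ has property {\rm (FA)} then so does $G$.
\item If the complement of $\Lambda$ is connected, then $G$ has an open normal subgroup $G^+$ that is abstractly simple, has trivial centraliser, and satisfies $G/G^+ \cong N/N^+$.
\end{enumerate}
\end{theorem}

A graph with at least two vertices is disconnected, or has disconnected complement, or neither. For our groups these three cases correspond to the box type, the product action type and the one-ended type of Smith's theorem (Corollary~\ref{cor:trichotomy}). By (3), every iterated wreath and box product occurring in that theorem is a single product $\gp{M}{\Lambda}{N}$.

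Let $\mathscr{S}$ be the class of non-discrete, compactly generated, topologically simple, totally disconnected locally compact groups. Taking $\Lambda$ to be the Petersen graph, we obtain the following.

\begin{theorem} \label{thm:main}
\begin{enumerate}
\item Every closed, subdegree-finite, non-regular primitive group is the quotient, by a compact normal subgroup, of an open subgroup of an abstractly simple group in $\mathscr{S}$ that is one-ended and has a compact open maximal subgroup.
\item There are $2^{\aleph_0}$ pairwise abstractly non-isomorphic permutation groups that are closed, subdegree-finite, primitive, non-discrete, abstractly simple and one-ended. They can be chosen to have property {\rm (FA)} and topologically isomorphic point stabilisers.
\end{enumerate}
\end{theorem}

So the wildness that Smith found in $\mathscr{S}$ is already present among the building blocks of his structure theorem. Local information does not remove it, and neither does any decomposition along trees.

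The group $\gp{M}{\Lambda}{N}$ acts on a right-angled building, and we owe much to earlier work in that setting. The universal groups of Marc Burger and Shahar Mozes \cite{BM} were carried over to right-angled buildings by Tom De Medts, Ana Silva and Koen Struyve \cite{DSS}. Jens Bossaert and De Medts allowed infinite local groups and studied simplicity and primitivity on residues \cite{BD}. Their city product \cite{BDcity} is the type-preserving precursor of (3). All of these groups preserve types, so they are never primitive on chambers.

We allow the types to be permuted, and in a way that varies from chamber to chamber. Permuting them makes primitivity possible, and letting the permutation vary makes simplicity possible as well. Automorphisms of this kind, and the role of symmetries that fix the star of a vertex, go back to Fr\'ed\'eric Haglund and Fr\'ed\'eric Paulin \cite{HP}. We use wings in the manner of Pierre-Emmanuel Caprace \cite{Cap}, and a commutator argument of Jacques Tits \cite{Tits}. Our definition is a closure operation in the spirit of \cite{BEW}, and the sufficiency half of (2) follows the argument of \cite{Smith17}. We know of no earlier uncountable family as in Theorem~\ref{thm:main}(2), although we have not examined the completions of the exotic groups of Kac--Moody type in \cite{Bischof}.

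We should say plainly what is not achieved. The question that closes the introduction of \cite{Smith17}, whether $\mathscr{S}$ has uncountably many local isomorphism classes, has been answered by Castellano et al.\ \cite{Cas}. Our family lies in a single such class. We do not classify the one-ended primitive groups. Nor do we settle the deeper problem of George Willis \cite[Problem 4.1]{Willis}, whether every element of a group in $\mathscr{S}$ can normalise a compact open subgroup.

\section{Preliminaries}

\subsection{Permutation groups}
Groups act on the left. If $M$ is primitive and not regular, then it has degree at least three, a point stabiliser $M_x$ fixes no point other than $x$, and $M$ is generated by its point stabilisers. A regular primitive group is cyclic of prime order.

An element of $M \Wr N$ is a pair $w = ((\mu_y)_{y \in Y}, \tau)$ with $\mu_y \in M$ and $\tau \in N$. It acts on $X^Y$ by $(wx)_{\tau y} = \mu_y x_y$. We say that $w$ and $w'$ {\em agree at} $y$ if $\tau y = \tau' y$ and $\mu_y = \mu'_y$, and that $w$ is {\em trivial at} $y$ if it agrees there with the identity.

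\subsection{Graphs and buildings}
Throughout, $\Lambda$ is a finite graph with vertex set $Y$. For $y \in Y$, let $y^\perp$ be its set of neighbours and let $y^* := y^\perp \cup \{y\}$ be its {\em star}. The lexicographic product $\Lambda_2[\Lambda_1]$ has vertex set $Y_1 \times Y_2$. In it $(y,z)$ and $(y',z')$ are adjacent if $z, z'$ are adjacent, or if $z = z'$ and $y, y'$ are adjacent.

Give $X$ any group structure, and take a copy $X_y$ of $X$ for each $y \in Y$. Let $\Gamma$ be the graph product of these groups, that is, their free product with $X_y$ and $X_z$ made to commute whenever $y$ and $z$ are adjacent. For $J \subseteq Y$ put $\Gamma_J := \langle X_y : y \in J \rangle$. A non-trivial element of $X_y$ is a {\em syllable of type} $y$. A {\em shuffle} of a word in syllables swaps two consecutive syllables whose types are adjacent. A word is {\em reduced} if no sequence of shuffles brings two syllables of the same type together. We use the normal form theorem \cite{Green}: the reduced words are the words of minimal length, and two reduced words for the same element differ by shuffles.

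The elements of $\Gamma$ are called {\em chambers}, and $cX_y$ is the {\em $y$-panel} of the chamber $c$. Let $\Delta$ be the graph on $\Gamma$ in which distinct chambers of a $y$-panel are joined by an edge of type $y$. It is the chamber graph of a right-angled building. Write $B(c)$ for the set consisting of $c$ and its neighbours.

The {\em wing} $W_y(c)$ is the set of chambers $c\gamma$ such that no reduced word for $\gamma$ begins with a syllable of type $y$. Its {\em boundary} is $\partial_y(c) := c\,\Gamma_{y^\perp}$. The following facts are read off from the normal form; see also \cite[\S 3]{Cap}.
\begin{enumerate}
\item[(W1)] Each chamber $e$ has a unique nearest chamber in a $y$-panel $P$, and the other chambers of $P$ are one step further away. That nearest chamber is $c$ if and only if $e \in W_y(c)$. So the wings $W_y(c)$, for $c \in P$, partition $\Delta$.
\item[(W2)] The edges with exactly one end in $W_y(c)$ are the edges of type $y$ at the chambers of $\partial_y(c)$.
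\item[(W3)] If $y$ and $z$ are distinct and non-adjacent, then $\Delta \setminus W_y(c) \subseteq W_z(c)$.
\item[(W4)] For chambers $o \neq d$, let $D(d)$ be the set of types of the last edges of geodesics from $o$ to $d$. If $e \in W_y(d)$ for all $y \in D(d)$, then $\dist(o,e) = \dist(o,d) + \dist(d,e)$.
\end{enumerate}

Let $\lambda = (\lambda_y)_{y \in Y} \colon \Gamma \to X^Y$ be the natural homomorphism. It is a covering map from $\Delta$ to the Hamming graph on $X^Y$, and it identifies each $y$-panel with $X$ by means of $\lambda_y$.

In both graphs, attach a $2$-cell to every triangle, and to every $4$-cycle whose edges alternate between two adjacent types. Then $\Delta$ becomes simply connected, because these cells are the defining relations of $\Gamma$. So $\lambda$ is a universal covering, and in particular the group structure chosen on $X$ is immaterial.

The group $\sym(X) \Wr \aut \Lambda$ acts on the base of this covering. Hence, if $w$ lies in this group and $w\lambda(c) = \lambda(c')$, there is a unique $\tilde w \in \aut \Delta$ with $\lambda \tilde w = w \lambda$ and $\tilde w c = c'$. We call it a {\em lift} of $w$. A lift that fixes $c$ also fixes every path from $c$ whose image under $\lambda$ is fixed pointwise by $w$.

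\subsection{Permutation groups as topological groups}
Permutation groups carry the topology of pointwise convergence. A closed subdegree-finite group has compact open point stabilisers, so it is totally disconnected and locally compact. If it is also primitive, then it is generated by a point stabiliser and one further element, and each of its non-trivial orbital graphs is connected and locally finite. The number of ends of such a graph depends only on the topological group \cite{KM}, and is called the number of ends of the group.

A topological group has {\em property} (FA) if each of its continuous actions on a tree fixes a vertex or an edge. Compact groups have (FA), and so do finitely generated torsion groups \cite[I.6.3]{Serre}. The property is closed under extensions. By Abels' version of Stallings' theorem \cite{Abels, KM}, a compactly generated totally disconnected locally compact group with more than one end splits over a compact open subgroup, and so does not have (FA).

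\section{Groups acting on right-angled buildings: the product}

Let $M \leq \sym(X)$ with $|X| \geq 2$, and let $N \leq \aut \Lambda$.

\begin{definition}
The group $\gp{M}{\Lambda}{N}$ consists of those $g \in \aut \Delta$ such that, for every chamber $c$, some $w \in M \Wr N$ satisfies $\lambda g = w \lambda$ on $B(c)$. We regard it as a permutation group on the set of chambers.
\end{definition}

From now on $G$ denotes this group. The element $w$ is determined by $g$ and $c$. We write it as $\theta(g,c)$, and its image in $N$ as $\sigma(g,c)$. Clearly
\[\theta(gh,c) = \theta(g,hc)\,\theta(h,c), \qquad \theta(g^{-1},gc) = \theta(g,c)^{-1},\]
so $G$ is indeed a group. If $\theta(g,c) = ((\mu_y),\tau)$, then $g$ maps the $y$-panel of $c$ onto the $\tau y$-panel of $gc$ by way of $\mu_y$. By (W1), $g$ maps wings to wings. We call $g$ {\em type-preserving} if $\sigma(g,c) = 1$ for all $c$.

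All lifts of elements of $M \Wr N$ lie in $G$. Consequently the stabiliser of a panel induces $M$ on it, and $G$ is transitive whenever $M$ is.

\begin{lemma} \label{lem:parallel}
Let $g \in G$. If $c$ and $c'$ lie in the same $y$-panel, then $\theta(g,c)$ and $\theta(g,c')$ agree at every vertex of $y^*$.
\end{lemma}

\begin{proof}
Assume $c \neq c'$, and write $\theta(g,c) = ((\mu_z),\tau)$. Agreement at $y$ is clear, since there both elements describe the action of $g$ on the same panel.

Let $z \in y^\perp$. Let $d' \neq c'$ lie in the $z$-panel of $c'$, and let $d$ be the chamber in the $z$-panel of $c$ that is adjacent to $d'$. Then $gc' = (gc)a$ and $gd = (gc)b$, where $a$ and $b$ are syllables of the adjacent types $\tau y$ and $\tau z$. The only reduced words for $a^{-1}b$ are $a^{-1}b$ and $ba^{-1}$. So the only common neighbours of $gc'$ and $gd$ are $gc$ and $(gc)ab$, and $gd' = (gc)ab$. Thus $gd'$ lies in the $\tau z$-panel of $gc'$, and
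\[\lambda_{\tau z}(gd') = \lambda_{\tau z}(gd) = \mu_z \lambda_z(d) = \mu_z \lambda_z(d').\]
Likewise $\lambda_{\tau z}(gc') = \lambda_{\tau z}(gc) = \mu_z \lambda_z(c')$.
\end{proof}

\begin{proposition} \label{prop:extremes}
If $\Lambda$ is complete then $G = M \Wr N$. If $\Lambda$ has no edges, $|Y| \geq 2$ and $M$ is transitive, then $G$ is permutation isomorphic to $M \boxtimes N$.
\end{proposition}

\begin{proof}
In the first case $\lambda$ is a bijection, and $\theta(g,c)$ is independent of $c$ by Lemma~\ref{lem:parallel}.

In the second case, the incidence graph of panels and chambers is the $(|X|,|Y|)$-biregular tree. Colour the arc from a chamber $c$ to its $y$-panel by $y$, and the reverse arc by $\lambda_y(c)$. Then $G$ is the group of automorphisms of the tree that preserve the bipartition, and whose local actions lie in $N$ at chambers and in $M$ at panels.

This group is unchanged if the colours of the arcs leaving a panel are permuted by an element of $M$. Since $M$ is transitive, we can work outwards from a base chamber and make such a change at each panel, so that all arcs into any given chamber receive one colour. The arcs into a panel already have one colour. The result is a legal colouring in the sense of \cite[\S 3]{Smith17}, and $G$ is the box product that it defines.
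\end{proof}

\begin{proposition} \label{prop:assoc}
For $i = 1,2$ let $N_i \leq \aut \Lambda_i$, and put $G_1 := \gp{M}{\Lambda_1}{N_1}$. Then $\gp{G_1}{\Lambda_2}{N_2} = \gp{M}{\Lambda_2[\Lambda_1]}{(N_1 \Wr N_2)}$.
\end{proposition}

\begin{proof}
Let $\Gamma_1$ be the graph product of copies of $X$ over $\Lambda_1$. The graph product of copies of $\Gamma_1$ over $\Lambda_2$ is the graph product $\Gamma$ of copies of $X$ over $\Lambda_2[\Lambda_1]$. So the two groups act on the same set. Call the panels of the left-hand product {\em large}; the large $z$-panel of $c$ is $c\,\Gamma_{Y_1 \times \{z\}}$. The map $\lambda$ factors through the corresponding map $\lambda' \colon \Gamma \to \Gamma_1^{Y_2}$.

Let $g$ lie in the left-hand group, and suppose that on the large panels of $c$ it is given by $((g_z),\tau) \in G_1 \Wr N_2$. Then on $B(c)$ it is given by $((\theta(g_z,\lambda'_z(c))),\tau)$. This lies in $(M \Wr N_1) \Wr N_2 = M \Wr (N_1 \Wr N_2)$, so $g$ lies in the right-hand group.

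Conversely, let $g$ lie in the right-hand group, and let $\tau_c$ be the image of $\sigma(g,c)$ in $N_2$. By Lemma~\ref{lem:parallel}, $\tau_c z$ is constant as $c$ ranges over a large $z$-panel. Applying this to $g$ and $g^{-1}$, we see that $g$ maps the large $z$-panel of $c$ onto the large $\tau_c z$-panel of $gc$. Read through $\lambda'$, this bijection is a permutation $g_z$ of $\Gamma_1$. Near each chamber it is given by an element of $M \Wr N_1$, so $g_z \in G_1$. On the large panels of $c$, the element $g$ is then given by $((g_z),\tau_c)$.
\end{proof}

The next two lemmas take the place of Tits' independence property.

\begin{lemma} \label{lem:cut}
Suppose $h \in G$ fixes $\partial_y(c)$ pointwise and $\sigma(h,c)y = y$. Then $h$ preserves $W := W_y(c)$, and the permutation $h_W$ that equals $h$ on $W$ and fixes all other chambers lies in $G$. Moreover, $\theta(h_W,c)$ is obtained from $\theta(h,c)$ by replacing its entry $\mu_y$ with the identity.
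\end{lemma}

\begin{proof}
The element $h$ fixes $c$ and preserves its $y$-panel, so it preserves $W$. Let $e$ be a chamber. We consider three cases, using (W2) in each.

If $e \in W \setminus \partial_y(c)$, then $B(e) \subseteq W$, and $h_W$ agrees with $h$ on $B(e)$. If $e \notin W$, then its neighbours in $W$ lie in $\partial_y(c)$, so $h_W$ fixes $B(e)$ pointwise. If $e \in \partial_y(c)$, then $\sigma(h,e)y = y$ by Lemma~\ref{lem:parallel}. In this case $h_W$ fixes the $y$-panel of $e$ pointwise and agrees with $h$ on the other panels of $e$. So on $B(e)$ it is given by $\theta(h,e)$ with $\mu_y$ replaced by the identity.

In each case $h_W$ maps $B(e)$ onto $B(h_W e)$ as an element of $M \Wr N$ does. Hence $h_W \in G$.
\end{proof}

\begin{lemma} \label{lem:supply}
Let $c$ be a chamber.
\begin{enumerate}
\item If $\mu \in M$ fixes $\lambda_y(c)$, then some type-preserving $k \in G$ fixes $W_y(c)$ pointwise and induces $\mu$ on the $y$-panel of $c$.
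\item Let $\emptyset \neq D \subseteq Y$. Suppose $w \in M \Wr N$ fixes $\lambda(c)$ and is trivial at every vertex of $\bigcup_{y \in D} y^*$. Then some $h \in G_c$ has $\theta(h,c) = w$, is supported in $\bigcap_{y \in D} W_y(c)$, and fixes $\partial_y(c)$ pointwise for all $y \in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the element of $M \Wr N$ that acts as $\mu$ on coordinate $y$ and trivially on the others, and let $h$ be its lift fixing $c$. Then $h$ is type-preserving and fixes $\partial_y(c)$ pointwise. Put $k := h\,h_W^{-1}$, where $W = W_y(c)$.

For (2), the lift of $w$ that fixes $c$ also fixes $\partial_y(c)$ pointwise, for each $y \in D$. Apply Lemma~\ref{lem:cut} for each $y \in D$ in turn. Each step only shrinks the support. It does not change the value of $\theta$ at $c$, because $w$ is trivial at $y$.
\end{proof}

\begin{lemma} \label{lem:closed}
If $M$ is closed then $G$ is closed. If $M$ is subdegree-finite then so is $G$.
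\end{lemma}

\begin{proof}
Suppose $g_i \in G$ converge pointwise to a permutation $g$. Then $g \in \aut \Delta$. For each $c$, the element $\sigma(g_i,c)$ is determined by the images of finitely many chambers, so it is eventually constant. The entries $\mu_y$ of $\theta(g_i,c)$ converge to the permutations of $X$ induced by $g$ on the panels of $c$. If $M$ is closed these lie in $M$, and so $g \in G$.

If $M$ is subdegree-finite then so is $M \Wr N$, because $Y$ is finite. Hence each $G_c$ has finite orbits on $B(c)$. For a path $c_0, \ldots, c_n$, the orbit $G_{c_0}c_n$ has size at most $\prod_i |G_{c_i}c_{i+1}|$, which is finite.
\end{proof}

\section{Simplicity}

In this section $M$ is primitive but not regular, $|Y| \geq 2$, and the complement of $\Lambda$ is connected. In particular, each $y \in Y$ has a non-neighbour $z \neq y$.

Let $G^+$ be the normal subgroup of $G$ generated by the pointwise stabilisers of wings. An element supported in a wing fixes the other wings of the same panel. By (W3), an element that fixes a wing pointwise is supported in a wing. So $G^+$ is also generated by the elements supported in wings.

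Let $T \leq G^+$ be generated by the elements $k$ of Lemma~\ref{lem:supply}(1). Since $M$ is generated by point stabilisers, the stabiliser in $T$ of any panel induces $M$ on it. So $T$ is type-preserving and transitive on chambers.

\begin{theorem} \label{thm:monolith}
Every non-trivial subgroup of $G$ that is normalised by $G^+$ contains $G^+$. In particular, $G^+$ is simple and has trivial centraliser in $G$.
\end{theorem}

\begin{proof}
Let $H$ be such a subgroup. Call a type $y$ {\em active} if some element of $H$ preserves a $y$-panel and acts non-trivially on it. In that case, conjugating by $T$, we find for every chamber $c$ an element of $H$ that preserves the $y$-panel of $c$ and moves $c$.

We first claim that if $h \in H$ and $c' := hc \neq c$, then the type $y$ of the last edge of any geodesic from $c$ to $c'$ is active. Let $d$ be the penultimate chamber of the geodesic, so that $c \in W_y(d)$. Lemma~\ref{lem:supply}(1) gives a type-preserving $k$ that fixes $W_y(d)$ pointwise and moves $c'$ within its $y$-panel. Put $r := khk^{-1}h^{-1} \in H$. Since $k$ fixes $c$, we have
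\[rc' = kc', \qquad \sigma(r,c') = \sigma(h,c)\,\sigma(h,c)^{-1} = 1.\]
So $r$ preserves the $y$-panel of $c'$ and moves $c'$. This proves the claim, and shows that some type is active.

Suppose $y$ is active, and let $z \neq y$ be a non-neighbour of $y$. Let $r \in H$ preserve the $y$-panel of $c$ and move $c$, and let $e$ be joined to $c$ by an edge of type $z$. The path $re, rc, c, e$ has types $z', y, z$, where $z' = \sigma(r,c)z$. As $\sigma(r,c)$ fixes $y$, the type $z'$ is also distinct from $y$ and not adjacent to it. So the path is a geodesic, and $z$ is active by the claim. The complement of $\Lambda$ is connected, so all types are active.

Now let $z$ be any type, and choose a non-neighbour $y \neq z$. Fix a chamber $c$, and choose $r_y, r_z \in H$ that move $c$ and preserve, respectively, its $y$-panel and its $z$-panel. Put $t := r_z r_y$ and $W := W_y(c)$. By (W1) and (W3),
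\[r_y W \subseteq \Delta \setminus W \subseteq W_z(c), \qquad tW \subseteq W_z(r_z c) \subseteq \Delta \setminus W_z(c) \subseteq W.\]
Since $|X| \geq 3$, the $z$-panel of $c$ contains a chamber $d \notin \{c, r_z c\}$. The wing $S := W_z(d)$ lies in $W \setminus tW$, so the sets $t^n S$, for $n \geq 0$, are pairwise disjoint.

No edge joins $\Delta \setminus W$ to $tW$, since by (W2) such an edge would have both type $y$ and type $z$. Hence no edge joins $\Delta \setminus t^nW$ to $t^{n+1}W$. It follows that each set $B(e)$ meets only finitely many of the $t^nS$.

Let $k \in G$ be supported in $S$, and put $k_\infty := \prod_{n \geq 0} t^n k t^{-n}$. On each $B(e)$ this permutation agrees with a finite subproduct, so $k_\infty \in G$. It is supported in $W$, so $k_\infty \in G^+$. Therefore
\[k = (k_\infty t k_\infty^{-1})\,t^{-1} \in H.\]
Every wing of type $z$ is a $T$-translate of $S$, and $z$ was arbitrary. So $H$ contains all elements supported in wings, and $H \geq G^+$.

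Finally, if the centraliser of $G^+$ were non-trivial then it would contain $G^+$. This is impossible, because the non-abelian group $M$ is a quotient of a subgroup of $T$.
\end{proof}

Recall that $N^+$ is the normal subgroup of $N$ generated by the pointwise stabilisers of the stars $y^*$.

\begin{theorem} \label{thm:index}
If $M$ is also closed and subdegree-finite, then $G^+$ is open and $G/G^+ \cong N/N^+$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:parallel}, the coset $\pi(g) := \sigma(g,c)N^+$ does not depend on $c$. So $\pi \colon G \to N/N^+$ is a homomorphism. Its kernel is open, and it is onto because $G$ contains all lifts. If $z \neq y$ is a non-neighbour of $y$, and $e$ is joined to $c$ by an edge of type $z$, then $B(e) \subseteq W_y(c)$ by (W2). Hence $G^+ \leq \ker \pi$. We prove the reverse inclusion.

Fix a chamber $o$. For $n \geq 1$, let $K_n$ be the pointwise stabiliser of the ball of radius $n$ about $o$, and put $K := K_1$. This group is compact by Lemma~\ref{lem:closed}.

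We first show that $\ker \pi \leq G^+K$. Let $g \in \ker \pi$. After multiplying by an element of $T$, we may assume that $g$ fixes $o$. Suppose $\tau \in N$ fixes $y^*$ pointwise. Since $M$ is transitive, there is an element $((\mu_z),\tau)$ that fixes $\lambda(o)$ and is trivial at every vertex of $y^*$. By Lemma~\ref{lem:supply}(2), $\tau = \sigma(h,o)$ for some $h \in G^+_o$. So we may assume that $\sigma(g,o) = 1$. Lemma~\ref{lem:supply}(1) then lets us correct the action of $g$ on the panels of $o$, one at a time. The resulting element lies in $K$.

It remains to show that $K \leq G^+$. Let $L_y$ be the pointwise stabiliser of $W_y(o)$ in $K$. It is a closed normal subgroup of $K$. So $L := \prod_{y \in Y} L_y$ is a compact subgroup of $K \cap G^+$. It suffices to show that $K_n \subseteq LK_{n+1}$ for all $n$, for then $L$ is dense in $K$ and hence equal to it.

Let $g \in K_n$, and let $d$ be at distance $n$ from $o$. For each $y \in D(d)$, the $y$-panel of $d$ contains a chamber at distance $n-1$ from $o$, and $\theta(g,\cdot)$ is the identity at that chamber. By Lemma~\ref{lem:parallel}, $\theta(g,d)$ is trivial at every vertex of $y^*$. Lemma~\ref{lem:supply}(2) now gives $h_d \in G_d$ that agrees with $g$ on $B(d)$, is supported in $C(d) := \bigcap_{y \in D(d)} W_y(d)$, and fixes the boundaries of these wings pointwise.

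Let $e \neq d$ be at distance at most $n$ from $o$. By (W4), $e \notin W_y(d)$ for some $y \in D(d)$. Any neighbour of $e$ in $W_y(d)$ lies in its boundary, so $h_d$ fixes $B(e)$ pointwise. In particular $h_d \in K_n$.

Next, let $z$ be the type of the first edge of a geodesic from $o$ to $d$. By (W4), this geodesic extends to a geodesic from $o$ to any chamber of $C(d)$. So $C(d)$ is disjoint from $W_z(o)$, and $h_d \in L_z$.

Thus, for any distinct $d_1, \ldots, d_m$ at distance $n$ from $o$, the element $h_{d_1} \cdots h_{d_m}$ lies in $L \cap K_n$ and agrees with $g$ on each $B(d_i)$. Since $L$ is compact, some element of $L$ agrees with $g$ on the whole ball of radius $n+1$.
\end{proof}

\section{Permutational properties}

\begin{theorem} \label{thm:primitive}
Let $|Y| \geq 2$. Then $\gp{M}{\Lambda}{N}$ is primitive if and only if $M$ is primitive but not regular, and $N$ is transitive.
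\end{theorem}

\begin{proof}
We first show that each condition is necessary.

If $M$ is intransitive, then the multiset of $M$-orbits of the coordinates $\lambda_y(c)$ is a non-constant $G$-invariant function of $c$. So $G$ is intransitive. Assume from now on that $M$, and hence $G$, is transitive.

If $N$ has an orbit $J \neq Y$, then $G$ preserves the set of edges with type in $J$. So the cosets $c\,\Gamma_J$ form a non-trivial system of blocks.

Suppose $M$ preserves a proper non-trivial equivalence relation $\approx$ on $X$. Consider the edges $\{c,c'\}$ such that $\lambda_y(c) \approx \lambda_y(c')$, where $y$ is the type of the edge. They form a non-empty $G$-invariant set. The graph that they span on the chambers is disconnected, because the $\approx$-class of each coordinate of $\lambda$ is constant on its components. These components form a non-trivial system of blocks.

If $M$ is primitive and regular, we may take $X = \mathbb{Z}/p\mathbb{Z}$, with $M$ acting by translations. Put $f(c) := \sum_y \lambda_y(c)$. For $g \in G$, the function $c \mapsto f(gc) - f(c)$ is constant on each $B(c)$, and so it is constant. The fibres of $f$ are therefore blocks, and they are non-trivial since $|Y| \geq 2$.

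Conversely, suppose that the conditions hold. Let $\sim$ be a $G$-invariant equivalence relation with $c \sim c'$ for some $c \neq c'$. Let $d$ be the penultimate chamber of a geodesic from $c$ to $c'$, and let $P$ be the panel containing $d$ and $c'$. By Lemma~\ref{lem:supply}(1), some $k \in G$ fixes $c$ and moves $c'$ within $P$. Then $c' \sim kc'$. The stabiliser of $P$ induces the primitive group $M$ on it, so all chambers of $P$ are equivalent. Since $M$ and $N$ are transitive, $G$ is transitive on panels. As $\Delta$ is connected, $\sim$ is the universal relation.
\end{proof}

The point stabiliser of $G$ remembers very little about $M$.

\begin{proposition} \label{prop:stabiliser}
Let $M$ be transitive, and let $x_0 \in X$. Up to permutation isomorphism, the stabiliser $G_o$ depends only on $\Lambda$, $N$ and the permutation group induced by $M_{x_0}$ on $X \setminus \{x_0\}$.
\end{proposition}

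\begin{proof}
For each $x \in X$ choose $b_x \in M$ with $b_x x = x_0$. Let $P$ be a $y$-panel, and let $d$ be its nearest chamber to $o$. Give each $e \in P$ the label $b_{\lambda_y(d)}\lambda_y(e)$. The labels identify $P$ with $X$, and $d$ has label $x_0$.

Each step of a geodesic from $o$ starts at the chamber labelled $x_0$ in the panel that it crosses. So the geodesic is recorded by a word in the alphabet $Y \times (X \setminus \{x_0\})$ whose sequence of types is reduced. Every such word records exactly one geodesic. A step of type $z$ does not alter $\lambda_y$ for $y \neq z$, so a shuffle of the geodesic just shuffles its word.

The chambers are thereby identified with the shuffle classes of such words. The panels are the sets $\{v\} \cup \{v\,(y,x) : x \neq x_0\}$, where no word in the class $v$ ends with a letter of type $y$. Nothing in this description depends on $M$.

An element of $G_o$ maps the chamber labelled $x_0$ in a panel to the chamber labelled $x_0$ in the image panel. So $G_o$ consists of the permutations that fix $o$, permute the panels, induce an element of $N$ on the types at each chamber, and induce an element of $M_{x_0}$ on the labels of each panel.
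\end{proof}

\section{Topological properties of the product}

In this section $M$ is closed, subdegree-finite and primitive but not regular, $N$ is transitive, and $\Lambda$ is not complete.

\begin{proposition} \label{prop:topo}
The group $G$ is closed, subdegree-finite, compactly generated and non-discrete. The stabiliser of a panel is open, and its quotient by a compact normal subgroup is topologically isomorphic to $M$.
\end{proposition}

\begin{proof}
The first three properties follow from Lemma~\ref{lem:closed} and Theorem~\ref{thm:primitive}.

Choose distinct non-adjacent types $y$ and $z$. Let $o = e_0, \ldots, e_m$ be a path whose types alternate between $y$ and $z$ and end with $y$. By (W1) and (W4), the wing $W_y(e_{m-1})$ contains the ball of radius $m-1$ about $o$. By Lemma~\ref{lem:supply}(1), a non-trivial element of $G$ fixes this ball pointwise. So $G$ is not discrete.

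The stabiliser of a panel contains the stabiliser of two of its chambers, so it is open. It maps continuously onto $M$ with compact kernel. The map is open because both groups are locally compact and $\sigma$-compact.
\end{proof}

\begin{theorem} \label{thm:FA}
If $\Lambda$ is connected and $M$ has property {\rm (FA)}, then $G$ has property {\rm (FA)}.
\end{theorem}

\begin{proof}
Fix a chamber $o$. Let $H_y$ be the set of $g \in G$ that preserve the $y$-panel of $o$, and for which $\sigma(g,o)$ fixes $y^*$ pointwise. For adjacent $y$ and $z$, let $H_{yz}$ be the set of $g \in G$ that preserve $R := o\,\Gamma_{\{y,z\}}$, and for which $\sigma(g,o)$ fixes $y$ and $z$. Lemma~\ref{lem:parallel} shows that these are open subgroups, that $H_y, H_z \leq H_{yz}$, and that $G_o$ permutes the $H_y$ by conjugation.

By the same lemma and the existence of lifts, $H_{yz}$ induces $M \times M$ on $R = X \times X$. The kernel is compact, so $H_{yz}$ has (FA).

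Let $G$ act continuously on a tree. After subdividing the edges, we may assume that there are no inversions. Let $F_y$ be the set of vertices fixed by $H_y$. It is a non-empty subtree, and $F_y \cap F_z \neq \emptyset$ whenever $y$ and $z$ are adjacent. Since $\Lambda$ is connected, $F := \bigcup_y F_y$ is a subtree, and it is $G_o$-invariant.

The compact group $G_o$ therefore fixes a vertex $v$ of $F$, say $v \in F_y$. Now $H_y \not\leq G_o$ and $G$ is primitive, so $G = \langle G_o, H_y \rangle$. Hence $G$ fixes $v$.
\end{proof}

\begin{theorem} \label{thm:ends}
The group $G$ has one end if $\Lambda$ is connected, and more than one end otherwise.
\end{theorem}

\begin{proof}
Let $\Sigma$ be a non-trivial orbital graph of $M$. Let $\Delta_\Sigma$ be the subgraph of $\Delta$ obtained by keeping, in each panel, only the edges that correspond to edges of $\Sigma$. It is an infinite, connected, locally finite orbital graph of $G$.

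Suppose $\Lambda$ is disconnected. Then $\Gamma = \Gamma_J * \Gamma_{Y \setminus J}$ for some proper non-empty $J \subseteq Y$. Deleting the identity chamber separates the elements that begin in the first factor from those that begin in the second, and both sets are infinite. So there is more than one end.

Suppose $\Lambda$ is connected. If $X$ is finite, then $G$ has (FA) by Theorem~\ref{thm:FA}, and so it has one end.

Now let $X$ be infinite. Call a coset $c\,\Gamma_{\{y,z\}}$, with $y$ and $z$ adjacent, a {\em sheet}. Each sheet spans a copy of the Cartesian product of $\Sigma$ with itself, which has one end. Let $F$ be a finite set of chambers. For each sheet $R$, let $R^\infty$ be the unique infinite component of $R \setminus F$; it is cofinite in $R$. Panels are infinite, so if two sheets $R_1, R_2$ share a panel then $R_1^\infty \cap R_2^\infty \neq \emptyset$.

Every panel lies in a sheet. Since $\Lambda$ and $\Delta$ are connected, any two sheets are joined by a sequence of sheets in which consecutive terms share a panel. So $\bigcup_R R^\infty$ is connected. Only finitely many sheets meet $F$, so this union contains all but finitely many chambers. Hence $\Delta_\Sigma$ has one end.
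\end{proof}

Theorem~\ref{thm:summary} now follows from Propositions~\ref{prop:extremes}, \ref{prop:assoc} and~\ref{prop:topo} and Theorems~\ref{thm:monolith}, \ref{thm:index}, \ref{thm:primitive}, \ref{thm:FA} and~\ref{thm:ends}. We can also place $G$ among the types of \cite{Smith19}.

\begin{corollary} \label{cor:trichotomy}
Exactly one of the following holds.
\begin{enumerate}
\item The complement of $\Lambda$ is disconnected, and $G \leq (\gp{M}{\Lambda_1}{N_1}) \Wr N_2$.
\item $\Lambda$ is disconnected, and $G \leq (\gp{M}{\Lambda_1}{N_1}) \boxtimes N_2$.
\item $\Lambda$ and its complement are connected, and $G$ is one-ended and has an open simple normal subgroup of finite index with trivial centraliser.
\end{enumerate}
In {\rm (1)} the graph $\Lambda_1$ is induced on a component of the complement of $\Lambda$, and in {\rm (2)} on a component of $\Lambda$. The group $N_1$ is induced on this component by its stabiliser in $N$, and $N_2$ is induced by $N$ on the set of components.
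\end{corollary}

\begin{proof}
In (1) and (2) the components are blocks for $N$. Identifying them by elements of $N$, we have $N \leq N_1 \Wr N_2$ and $\Lambda = \Lambda_2[\Lambda_1]$, where $\Lambda_2$ is complete in (1) and edgeless in (2). Now apply Propositions~\ref{prop:assoc} and~\ref{prop:extremes}. Case (3) follows from Theorems~\ref{thm:monolith}, \ref{thm:index} and~\ref{thm:ends}.
\end{proof}

\section{An uncountable set of one-ended primitive simple groups}

Let $\Pi$ be the Petersen graph. Its vertices are the $2$-element subsets of $\{1,\ldots,5\}$, and two of them are adjacent when they are disjoint. Both $\Pi$ and its complement are connected, and $S_5$ acts faithfully and transitively on the vertices. The transposition $(i\ j)$ fixes the vertex $\{i,j\}$ and each of its three neighbours. Transpositions generate $S_5$, so $S_5^+ = S_5$.

We need two results from the literature.

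\begin{theorem}[{\cite[Theorem 28.7]{Ol}}] \label{thm:monsters}
If $p$ is a large enough prime, then there are $2^{\aleph_0}$ isomorphism types of infinite groups of exponent $p$ in which every proper non-trivial subgroup has order $p$.
\end{theorem}

\begin{theorem}[{\cite[\S 1.7]{CRW}}] \label{thm:unique}
If a group in $\mathscr{S}$ has a non-trivial centraliser lattice, then its topology is its only $\sigma$-compact locally compact group topology.
\end{theorem}

The hypothesis of Theorem~\ref{thm:unique} holds as soon as the group has two commuting infinite compact subgroups with open normalisers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be closed, subdegree-finite and primitive but not regular. By Theorem~\ref{thm:summary}, the group $G_M := \gp{M}{\Pi}{S_5}$ is closed, subdegree-finite, primitive, non-discrete, compactly generated, abstractly simple and one-ended. It has an open subgroup that maps onto $M$ with compact kernel. This proves (1).

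For (2), fix a prime $p$ as in Theorem~\ref{thm:monsters}, and let $Q$ be one of the groups provided there. It is generated by two elements. It is also simple: the quotient by a normal subgroup of order $p$ would be an infinite group without proper non-trivial subgroups. Let $Q$ act on the cosets of a subgroup of order $p$. This action is faithful and primitive but not regular. Its point stabilisers are finite, so $Q$ is discrete, closed and subdegree-finite.

Thus $G_Q$ has all the properties listed in the first paragraph. Since $Q$ is a finitely generated torsion group, $G_Q$ has (FA) by Theorem~\ref{thm:FA}. A point stabiliser in $Q$ is cyclic of order $p$, and it acts freely on the countably many remaining points. By Proposition~\ref{prop:stabiliser}, the point stabilisers of all the groups $G_Q$ are topologically isomorphic.

It remains to count isomorphism types. By Proposition~\ref{prop:topo}, and because $Q$ is discrete, there is a compact open subgroup $C \leq G_Q$ such that $Q$ embeds in $N_{G_Q}(C)/C$. The group $G_Q$ is second countable. So it has only countably many compact open subgroups $C$, each quotient $N_{G_Q}(C)/C$ is countable, and each of these quotients has only countably many finitely generated subgroups. Hence a given topological isomorphism type arises from only countably many of the groups $Q$. By Theorem~\ref{thm:monsters}, the groups $G_Q$ fall into $2^{\aleph_0}$ topological isomorphism types.

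Finally, take distinct chambers $c, c'$ in a $y$-panel, and consider the two groups of elements of $G_Q$ supported in $W_y(c)$ and in $W_y(c')$. They commute, since the wings are disjoint. They are closed and fix a chamber, so they are compact. They are normalised by the open subgroup that fixes $c$ and $c'$. Each is non-trivial by (W3) and Lemma~\ref{lem:supply}(1).

They are also infinite. A finite subgroup with open normaliser has open centraliser, whereas no non-trivial element of a group in $\mathscr{S}$ has open centraliser \cite[Theorem A]{CRW}. So Theorem~\ref{thm:unique} applies, and any abstract isomorphism between two of the groups $G_Q$ is a homeomorphism.
\end{proof}

\begin{remark}
Finite inputs already give examples. The group $\gp{S_3}{\Pi}{S_5}$ is a non-discrete simple group with property (FA), and it acts primitively on the vertices of a one-ended graph of valency $20$. More generally, for $n \geq 5$ one may replace $\Pi$ by the graph of $2$-element subsets of $\{1,\ldots,n\}$, again adjacent when disjoint, and $S_5$ by $S_n$. The three facts used above still hold: the graph and its complement are connected, $S_n$ is transitive, and $S_n^+ = S_n$.
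\end{remark}

\end{document}
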